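# Cutting planes of bounded rank for the Euclidean TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d$ and $\varepsilon>0$, a bounded number of rounds of Chvátal–Gomory cuts brings the subtour relaxation of the TSP within a factor $1+\varepsilon$ of the optimum on *every* point set in $\mathbb R^d$. Local cuts on shrunken graphs of bounded size already suffice. On the other hand, no fixed number of rounds is asymptotically exact, even for random points. As an application, branch and bound on edges needs $e^{\Omega(n)}$ nodes on a random instance, even if it is given all cuts of any fixed rank for free. Previously this was not known even for the class of all comb inequalities.

## 1. Introduction

We prove that cutting planes of bounded rank approximate the Euclidean TSP as closely as we like, but never with vanishing error. The two halves of this statement have different consequences.

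The first concerns the distance between approximation schemes and the methods used in practice. Frieze and Pegden [12] showed that, if $\mathrm P\ne\mathrm{NP}$, a wide class of tour-building heuristics loses a constant factor on random points. They offered this as a reason for the elaborate design of the schemes of Arora [2] and Mitchell [18]. Exact solvers pair a heuristic with a linear program, tightened by cuts whose definition makes no reference to geometry. We show that such cuts match the accuracy of the approximation schemes, even in the worst case.

The second concerns exact solution. On random points, branch and bound needs $e^{\Omega(n/\log^6n)}$ nodes with the Held–Karp bound [11], and Pegden and Sevekari [20] showed that adding comb inequalities *of bounded size* still leaves a constant gap. We prove a constant gap and an $e^{\Omega(n)}$ lower bound for all cuts of any fixed rank, whatever their size.

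Fix $d\ge2$, and let $\mathrm{TSP}(X)$ be the length of a shortest tour through a finite set $X\subseteq\mathbb R^d$ with $|X|\ge3$. The *subtour polytope* is
$$P(X)=\Big\{x\in\mathbb R_{\ge0}^{\binom X2}:\ x(\delta(v))=2\ \ (v\in X),\quad x(\delta(S))\ge2\ \ (\varnothing\ne S\subsetneq X)\Big\},$$
where $\delta(S)$ is the set of edges leaving $S$. Its integer points are the tours. We write $\operatorname{cost}(x)=\sum_{uv}|u-v|\,x_{uv}$.

The *Chvátal closure* $P'$ of a polyhedron $P$ consists of those $x\in P$ which satisfy $a\cdot x\le\lfloor b\rfloor$ whenever $a$ is integral and $a\cdot x\le b$ holds on $P$. Let $P^{(t)}$ be the $t$-th iterate. An inequality valid on $P^{(t)}$ has *rank at most $t$*. For example, all comb inequalities have rank at most 1 over $P(X)$. Put
$$\mathrm{CG}_t(X)=\min\{\operatorname{cost}(x):x\in P(X)^{(t)}\}.$$
Our main theorem is the following.

**Theorem 1.1.** *For every $d$ and $\varepsilon>0$ there is a $t$ such that $\mathrm{CG}_t(X)\ge(1-\varepsilon)\mathrm{TSP}(X)$ for every finite $X\subseteq\mathbb R^d$. It suffices to add to $P(X)$ the local cuts (Definition 2.1) with at most $k(d,\varepsilon)$ parts.*

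This follows from a decomposition of the metric. Say that a pseudometric on $X$ has *$k$ points* if the relation of being at distance zero has at most $k$ classes.

**Theorem 1.2.** *For every $d$ and $\varepsilon>0$ there is a $k$ such that every finite $X\subseteq\mathbb R^d$ carries pseudometrics $\rho_1,\dots,\rho_N$, each with $k$ points, satisfying*
$$\sum_i\rho_i(u,v)\le|u-v|\quad(u,v\in X),\qquad\sum_i\mathrm{TSP}(\rho_i)\ge(1-\varepsilon)\mathrm{TSP}(X).$$

Both theorems also hold for shortest-path metrics of weighted planar graphs, and of weighted graphs excluding any fixed minor.

Now let $\mathcal X_n$ consist of $n$ independent uniform points in $[0,1]^d$.

**Theorem 1.3.** *For every $d$ and $t$ there is an $\varepsilon_t>0$ such that w.h.p. $\mathrm{CG}_t(\mathcal X_n)\le(1-\varepsilon_t)\mathrm{TSP}(\mathcal X_n)$.*

**Theorem 1.4.** *Fix $d$ and $t$. W.h.p., every branch-and-bound tree for $\mathcal X_n$ that branches by including and excluding edges, and uses cuts of rank at most $t$ at each node, has $e^{\Omega(n)}$ leaves. This holds for any heuristic and any such branching strategy.*

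For comparison, the integrality ratio of $P(X)$ itself on planar point sets is at least $4/3$ [14], and the general upper bound is slightly below $3/2$ [15]. For metric costs, a ratio of $4/3$ survives any fixed number of Lovász–Schrijver rounds [5]. Describing the convex hull of the tours exactly requires rank $\Omega(n)$ [7]. Goemans [13] measured the worst-case strength of the classical families of cuts, and LP hierarchies are known to give approximation schemes for problems with local constraints, such as independent set on minor-free graphs [17]. We know of no earlier result showing that the Euclidean integrality ratio tends to 1 with the rank.

The constants in Theorem 1.1 are very large, and we do not claim that one can optimize over $P(X)^{(t)}$ in polynomial time.

## 2. Rank of local cuts

Applegate, Bixby, Chvátal and Cook [1] find cuts by shrinking the instance to a small graph. The following is a version of their notion.

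**Definition 2.1.** Partition $X$ into nonempty sets $S_1,\dots,S_k$, and let $x(S_i:S_j)$ be the sum of $x$ over the edges between $S_i$ and $S_j$. A *local cut with $k$ parts* is an inequality $\sum_{i<j}a_{ij}\,x(S_i:S_j)\ge b$ such that $\sum a_{ij}y_{ij}\ge b$ whenever $y$ lists the edge multiplicities of a connected multigraph on $\{1,\dots,k\}$ with all degrees even.

We use two standard properties of the closure.

**Fact 2.2.** *(a) If $\phi$ is an affine map with integer coefficients and $\phi(P)\subseteq Q$, then $\phi(P^{(t)})\subseteq Q^{(t)}$. (b) For polytopes $Q_i$, we have $\prod_iQ_i^{(t)}\subseteq(\prod_iQ_i)^{(t)}$.*

*Proof.* It suffices to treat $t=1$. For (a), an integral inequality valid on $Q$ pulls back to one valid on $P$, with its right-hand side shifted by an integer. For (b), the maximum of a linear form over the product is the sum of the maxima $b_i$ over the factors, and $\sum\lfloor b_i\rfloor\le\lfloor\sum b_i\rfloor$. ∎

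**Fact 2.3.** *Local cuts with $k$ parts have rank at most $t(k)$, independently of $X$.*

*Proof.* Assume $k\ge2$. Consider the rational polyhedron $R_k$ of pairs $(y,z)\in\mathbb R^{\binom k2}\times\mathbb R^k$ with $y\ge0$, $y(\delta(i))=2z_i$ for all $i$, and $y(\delta(A))\ge2$ for all nonempty proper $A\subset\{1,\dots,k\}$. Its integer points are the connected multigraphs with even degrees.

By Schrijver's theorem [22], the iterated closures of any rational polyhedron reach the convex hull of its integer points in finitely many steps. Let $t(k)$ be this number for $R_k$. The map given by $y_{ij}=x(S_i:S_j)$ and $z_i=|S_i|-\sum_{e\subseteq S_i}x_e$ sends $P(X)$ into $R_k$. Now apply Fact 2.2(a). ∎

**Fact 2.4.** *If $\rho$ has $k$ points, then $\sum_{uv}\rho(u,v)x_{uv}\ge\mathrm{TSP}(\rho)$ is a local cut with at most $k$ parts.*

*Proof.* Take the zero-distance classes as parts, and shortcut an Euler circuit. ∎

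Summing Fact 2.4 over the $\rho_i$ and applying Fact 2.3, we see that Theorem 1.2 implies Theorem 1.1.

## 3. Proof outline

For random points, Theorem 1.2 is easy: cut the cube into boxes of bounded expected population, and let each $\rho_i$ see one box. This fails for points lying along long curves. The parity of the number of strands following a curve is the same all along it, and a wrong parity can cost a constant fraction of its length. A single box cannot tell which parity it will receive.

We therefore *sample* such a curve. We keep a bounded number of its sections, magnify them, and contract the rest. Contraction preserves the parity constraint, and the law of large numbers preserves the cost of each parity. The sections may contain curves of their own, so we must sample recursively. The main work is to bound the depth of this recursion.

Known techniques reduce the problem to graphs of bounded treewidth. From such a graph we repeatedly detach a minimal piece which is much longer than the cost of detaching it. Inside that piece, every smaller piece has length at most a constant times its diameter. We slice these into chains of slabs, and split the slabs into new pieces. Each round reduces the total of *length minus diameter* by a constant factor, so after boundedly many rounds almost all the length lies in single edges.

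For Theorems 1.3 and 1.4 we use a ring of nearly touching circles. A tour can skip one of the gaps between consecutive circles, while the subtour constraints only forbid skipping two. This is the relation between a clique inequality and its edge inequalities, and bridging it takes unbounded rank. Following [11, 12], we find linearly many copies of the configuration in $\mathcal X_n$.

## 4. Decomposing the metric

Graphs may have loops and parallel edges. Given a connected graph $G$ with a nonempty set of *terminals* and edge weights $c\ge0$, let $\tau(G,c)$ be the least weight of a closed walk through all terminals. Equivalently, it is the least weight of a multiset of edges with even degrees that has all terminals in one component. No edge is needed more than twice.

**Proposition 4.1.** *For every $w$ and $\varepsilon>0$ there is a $k$ with the following property. If $G$ has treewidth at most $w$, then for any $c$ there are weightings $c_1,\dots,c_N\ge0$, each supported on at most $k$ edges, with*
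$$\sum_ic_i\le c\qquad\text{and}\qquad\sum_i\tau(G,c_i)\ge\tau(G,c)-\varepsilon\,c(E(G)).$$

When we identify vertices, the new terminals are the images of the old ones.

**Lemma 4.2.** *If $G'$ is obtained from $G$ by identifying vertices, then $\tau(G',c)\le\tau(G,c)$. If each identified class lies in one component of a subgraph $Y$, then also $\tau(G,c)\le\tau(G',c)+2c(Y)$.*

*Proof.* The first claim is immediate. For the second, regard an optimal multiset for $G'$ as lying in $G$. Its odd vertices lie in $Y$, with an even number in each component. So some $Y_0\subseteq Y$ has exactly these odd vertices. Add $Y_0$ once and $Y\setminus Y_0$ twice. ∎

In proving Proposition 4.1 we may assume that $w\ge2$ and that all weights are 1. Indeed, multiply $c$ by a large number and round down, at arbitrarily small relative error. Then contract the edges of weight zero and subdivide the others.

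Write $|H|$ for the number of edges of $H$, and $\tau(G)$ for $\tau(G,\mathbf 1)$. Let $\lambda_k(G)$ be the supremum of $\sum\tau(G,c_i)$ over weightings supported on at most $k$ edges each, with $\sum c_i\le\mathbf 1$. For $0<\varepsilon\le1$ we will show that
$$\tau(G)-\lambda_k(G)\le11\varepsilon|G|.\tag{1}$$
Fix
$$s=2w+2,\quad A=\lceil1/\varepsilon\rceil,\quad B=As,\quad K=16B,\quad\kappa=\frac1{8B}.$$
Choose an integer $D\ge1$ with $(1-\kappa)^{D-1}\le\varepsilon$, and put $\theta=\varepsilon/(KD)$ and $\gamma=\theta/(4B)$. Until (1) is proved, *bounded* means bounded in terms of $w$ and $\varepsilon$.

### 4.1. The piece $H_0$

This step is modelled on the removal of dense regions by Bartal, Gottlieb and Krauthgamer [3].

Choose a terminal as the root. For a subgraph $H$, let $\partial H$ consist of those of its vertices which are the root or meet an edge outside $H$. A *piece* is a connected subgraph with at least one edge and $|\partial H|\le s$. Note that $\partial H\ne\varnothing$.

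Let $\sigma(H)$ be the least number of edges in a connected subgraph of $H$ containing $\partial H$. Call a piece *dense* if $|H|>A\sigma(H)$. If $G$ has an edge then $G$ itself is dense, so there is an inclusion-minimal dense piece $H_0$.

Let $G_1$ be $H_0$ with $\partial H_0$ identified to a single vertex, which we make a terminal. Let $G_2=G/H_0$. A closed walk through the terminals of $G$ projects to such a walk in each of $G_1$ and $G_2$, and their edge sets partition that of $G$. Hence
$$\lambda_k(G)\ge\lambda_k(G_1)+\lambda_k(G_2).$$
Conversely, optimal walks in $G_1$ and $G_2$ combine to a solution for $G$ with $\partial H_0$ identified. By Lemma 4.2,
$$\tau(G)\le\tau(G_1)+\tau(G_2)+2\varepsilon|H_0|.$$
Since $G_2$ is a minor of $G$ with fewer edges, (1) follows by induction once we prove
$$\tau(G_1)-\lambda_k(G_1)\le9\varepsilon|H_0|.\tag{2}$$

This is trivial if $H_0$ has one edge, so assume it has more. Then it has no loops, since a loop is dense. By minimality, every piece $H\subsetneq H_0$ satisfies
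$$|H|\le A\sigma(H)\le B\operatorname{diam}H,\tag{3}$$
where the diameter is measured within $H$.

The next lemma is the usual protrusion decomposition (see [10]), with the minimality of $H_0$ bounding the number of parts.

**Lemma 4.3.** *Let $S$ be a nonempty set of edges of $H_0$, and let $\Pi\supseteq\partial S$ be a set of at most $s+2K$ of its vertices. Then $S$ splits into a bounded number of edge-disjoint pieces, each of which is a single edge or has at most $\gamma|S|$ edges. Each such piece $H$ has a set $\Pi(H)$ of at most $s$ of its vertices, called poles, containing $\partial H$ and $\Pi\cap V(H)$.*

*Proof.* Take a rooted tree decomposition of $S$ of width at most $w$, and assign each edge to a bag containing it. Working upward, mark at most $1/\gamma$ nodes so that each unmarked component of the tree holds at most $\gamma|S|$ edges. Also mark a node containing each vertex of $\Pi$. Close the marked set under least common ancestors. This at most doubles its size, and leaves each unmarked component adjacent to at most two marked nodes.

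Let $U$ be the union of the marked bags. The pieces are the edges with both ends in $U$, and the components of $S-U$ together with their incident edges. Put $\Pi(H)=U\cap V(H)$, which contains $\partial H$. A piece of the second kind has all its edges assigned to one unmarked component. So it has at most $\gamma|S|$ edges, and $\Pi(H)$ lies in the union of two bags.

Suppose $A+2$ pieces had the same set of poles. The union of $A+1$ of them would be a piece whose boundary is contained in the smallest of them. It would therefore be dense, contradicting the minimality of $H_0$. So there are at most $(A+1)2^{|U|}$ pieces. ∎

### 4.2. The slabs

Let $H\subsetneq H_0$ be a piece with poles $\Pi(H)$ and diameter $\ell$. Let $V_0,\dots,V_\ell$ be the distance levels in $H$ from one end of a diameter.

Put $j_0=0$. Given $j_i$, let $j_{i+1}$ be the least $j$ with $j_i<j<\ell$ such that

* $|V_j|\le K$, and
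* any two vertices of $V_j$ are within distance $\theta(j-j_i)$ in $H$.

When there is no such $j$, put $r=i$ and $j_{r+1}=\ell$. We call $V_{j_1},\dots,V_{j_r}$ the *cut levels* of $H$.

For $0\le i\le r$, the *slab* $S_i$ consists of the edges whose lower end has level in $[j_i,j_{i+1})$. Edges within $V_\ell$ go to $S_r$. Its *height* is $h=j_{i+1}-j_i$. Its poles are those of its vertices that lie in $\Pi(H)$ or in a cut level. There are at most $s+2K$ of them, and they include $\partial S_i$.

Define the *excess* of a piece by $\operatorname{ex}(H)=|H|-\operatorname{diam}H$, and that of a slab by $\operatorname{ex}(S)=|S|-h$. The excesses of the slabs of $H$ sum to $\operatorname{ex}(H)$.

**Lemma 4.4.**

*(a) Some subgraph of $H$ with at most $K\theta|H|$ edges has each cut level within one component.*

*(b) A slab $S$ with more than one edge has $|S|\le3\operatorname{ex}(S)$.*

*(c) The pieces into which Lemma 4.3 splits a slab $S$ have total excess at most $(1-\kappa)\operatorname{ex}(S)$.*

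*Proof.* For (a), the level $V_{j_{i+1}}$ can be connected with $K\theta(j_{i+1}-j_i)$ edges. Sum over $i$.

Let $S=S_i$. Every vertex with level in $(j_i,j_{i+1}]$ has an edge of $S$ to the level below, which we call its parent edge. Each level strictly between $j_i$ and $j_{i+1}$ has at least two vertices, since otherwise it would have been cut. Thus $|S|\ge2h-1$, which gives (b) when $h\ge2$. When $h=1$, (b) follows from $|S|\ge2$.

Part (c) is trivial if all the pieces are single edges. Otherwise it suffices to show that the sum $\Sigma$ of their diameters is at least $h+\kappa|S|$.

**Case 1:** $|S|\ge2Bh$. By (3), $\Sigma\ge|S|/B\ge h+|S|/(2B)$.

**Case 2:** $|S|<2Bh$. Some piece has at least two edges, so $\gamma|S|\ge2$. Every piece therefore has at most $\gamma|S|<\theta h/2$ edges, and $h>4/\theta\ge16$.

At least $h/2-1$ levels $j$ satisfy $j_i+h/2\le j<j_{i+1}$. At most $|S|/K<h/8$ of them have more than $K$ vertices. Each of the others, of which there are at least $h/4$, was not cut, so it contains two vertices more than $\theta h/2$ apart. Their parent edges lie in different pieces.

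Thus each of the $h$ gaps between consecutive levels is crossed by some piece, and at least $h/4$ gaps are crossed by two. A piece crossing $a$ gaps has diameter at least $a$. Hence $\Sigma\ge5h/4\ge h+|S|/(8B)$. ∎

### 4.3. The graph $\widehat G$

Split $H_0$ by Lemma 4.3, with $\Pi=\partial H_0$, into pieces of generation 1. Slice every piece of generation $g$ into slabs of generation $g$. If $g<D$, split these into pieces of generation $g+1$.

Let $\widehat G$ be obtained from $G_1$ by identifying each cut level of each piece to a point. By Lemmas 4.2 and 4.4(a),
$$\tau(G_1)\le\tau(\widehat G)+2\varepsilon|H_0|,\qquad\lambda_k(G_1)\ge\lambda_k(\widehat G).\tag{4}$$
By Lemma 4.4(b) and (c), the slabs of generation $D$ satisfy
$$\sum_{S:\,|S|>1}|S|\le3(1-\kappa)^{D-1}|H_0|\le3\varepsilon|H_0|.\tag{5}$$

A *network* is a graph with sets of poles and terminals. A network $J$ is *composed* of parts $J_1,\dots,J_m$ if it is obtained from their disjoint union by identifying poles. Its terminals are the images of their terminals, and its poles are some of the images of their poles.

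We call $J$ a *chain* if each part has only a first and a last pole (possibly equal), and the only identifications join the last pole of each part to the first pole of the next. The poles of a chain are the first pole of $J_1$ and the last pole of $J_m$.

We regard each slab and piece as a network, carrying out all identifications made within it or its descendants. In a slab we also identify its vertices in each cut level of its own piece. Poles are inherited downward, and they include all shared vertices. Therefore:

* $\widehat G$, and each slab of generation less than $D$, is composed of boundedly many pieces.
* In a piece $H$, at most $2s+2$ slabs are first, last, or meet $\Pi(H)$. The others form at most $2s+1$ chains. So $H$ is composed of boundedly many slabs and chains.

Thus $\widehat G$ is built from the slabs of generation $D$ in at most $3D$ layers. Each composition is either a chain, or has boundedly many parts with boundedly many poles.

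### 4.4. Sampling a network

A *partial tour* of a network is a multiset of edges, with multiplicities at most 2, in which every non-pole has even degree and every terminal is connected to some pole. Its *type* records which poles have odd degree, which pairs of poles it connects, and which poles it connects to a terminal.

For a type $\alpha$ that occurs, let $v_\alpha(c)$ be the least weight of a partial tour of that type. This function is homogeneous and superadditive in $c$. It lies in $[0,2]$ when $c$ is a probability vector.

A *$k$-sampler with error $\xi$* for $J$ is a finitely-valued random probability vector $p$ on its edges, supported on at most $k$ edges, such that $\mathbb E\,p$ is uniform and
$$|J|\,\mathbb E\,v_\alpha(p)\ge v_\alpha(\mathbf 1)-\xi\quad\text{for every type }\alpha.$$

**Lemma 4.5.** *For every $L\ge5$ and $\eta>0$ there is an $M$ with the following property. Let $J$ be a chain, or be composed of at most $L$ parts with at most $L$ poles each. If each part $J_j$ has a $k$-sampler $p_j$ with error $\xi_j$, then $J$ has an $Mk$-sampler with error $\sum_j\xi_j+\eta|J|$.*

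*Proof.* A partial tour of $J$ restricts to a partial tour of each part. Whether partial tours of the parts combine to one of type $\alpha$ depends only on their types. Hence
$$v_\alpha(c)=\min\sum_jv_{\alpha_j}(c|_{J_j}),\tag{6}$$
where the minimum is over a set of sequences $(\alpha_j)$ that does not depend on $c$.

We claim that the types of each part can be labelled by numbers at most $\Theta=\Theta(L)$ so that, for every $c$, some minimizer in (6) has labels that are constant on each of at most $L$ intervals of indices. This is trivial if there are at most $L$ parts.

In a chain, use label 1 for the type with odd poles, which are necessarily connected. Use label 2 for the type with even, connected poles. Use label 3 for the type of the empty partial tour in a part without terminals, and give the remaining types further labels. A part whose poles coincide has just one type, which receives all of the labels 1, 2, 3.

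The junctions other than the two ends have even degree, so all parts with distinct poles have the same parity. If it is odd, all labels can be taken to be 1. If it is even, consider the first and last parts whose poles are not connected, if there are any. The parts strictly between them cannot reach either end of the chain. They contain no terminals, so we may delete their edges without changing the type of $J$. The labels now have the form $2,\dots,2,*,3,\dots,3,*,2,\dots,2$. This proves the claim.

Independently for $i=1,\dots,M$, choose an index $j(i)$, equal to $j$ with probability $|J_j|/|J|$, and draw $p^{(i)}$ from the sampler of that part. Put $p=\frac1M\sum_ip^{(i)}$. Its mean is uniform, and it is supported on at most $Mk$ edges.

Let $Y_i(a)\in[0,2]$ be the value $v_a(p^{(i)})$ in part $j(i)$, or zero if that part has no label $a$. Let $\Delta$ be the largest deviation of
$$\frac1M\sum_iY_i(a)\,\mathbf 1[j(i)\in I]$$
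from its mean, over all labels $a$ and intervals $I$. For a fixed label, symmetrize and order the samples by $j(i)$. Doob's inequality then bounds the expected largest deviation over initial intervals by $8/\sqrt M$. So $\mathbb E\Delta\le16\Theta/\sqrt M$.

Take a minimizer in (6) for $c=p$, with labels $a_j$ as in the claim. By superadditivity,
$$v_\alpha(p)\ \ge\ \frac1M\sum_iY_i(a_{j(i)})\ \ge\ \sum_j\frac{v_{a_j}(\mathbf 1|_{J_j})-\xi_j}{|J|}-L\Delta\ \ge\ \frac{v_\alpha(\mathbf 1)-\sum_j\xi_j}{|J|}-L\Delta.$$
Take expectations, with $M\ge(16L\Theta/\eta)^2$. ∎

**Proof of Proposition 4.1.** Sample each slab $S$ of generation $D$ by choosing one uniformly random edge. The error is zero if $|S|=1$, and at most $2|S|$ otherwise. By (5), these errors total at most $6\varepsilon|H_0|$.

Apply Lemma 4.5 through the at most $3D$ layers, with $\eta=\varepsilon/(3D)$. We obtain a $k$-sampler $p$ for $\widehat G$ with $k=M^{3D}$ and error $7\varepsilon|H_0|$. The network $\widehat G$ has one pole and one type, whose value is $\tau(\widehat G,\cdot)$.

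If $p$ takes the value $\pi_i$ with probability $\mu_i$, the weightings $c_i=|H_0|\mu_i\pi_i$ sum to $\mathbf 1$. Thus $\lambda_k(\widehat G)\ge\tau(\widehat G)-7\varepsilon|H_0|$. Together with (4), this gives (2), and hence (1). ∎

### 4.5. From point sets to bounded treewidth

The next lemma is Arora's patching argument [2], applied to a whole graph as by Rao and Smith [21]. We include a proof of the form we need.

**Lemma 4.6.** *For every $d$ and $\eta>0$ there is a $w$ with the following property. Let $G$ be a connected graph drawn with straight edges in $\mathbb R^d$, of total length $W$. By subdividing edges and identifying vertices, one can obtain a graph $G'$ of treewidth at most $w$, in such a way that the identified classes can all be connected by extra segments of total length at most $\eta W$.*

*Proof.* Scale so that the vertices are more than $\sqrt d$ apart, and translate generically. Subdivide each edge where it crosses a hyperplane $x_i\in\mathbb Z$. There are at most $2dW$ crossing points, each on just one hyperplane.

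For large $m$, choose $a\in\{0,\dots,2^m-1\}^d$ uniformly. The level-$j$ cells are the cubes of the grid $a+2^j\mathbb Z^d$. Fix an integer $r\ge1$. For $j=0,\dots,m$ in turn, whenever a $(d-1)$-dimensional face of a level-$j$ cell contains $q>r$ classes of crossing points, identify them all. By Few's bound [9], connecting them takes length at most
$$C_d2^jq^{1-1/(d-1)}\le2C_d2^jr^{-1/(d-1)}(q-1).$$

Fix a hyperplane $x_i=u$, and run this procedure on it as though it carried faces of every level. The outcome is independent of $a_i$, and the numbers $q-1$ sum to at most its number of crossing points. The level-$j$ identifications actually take place with probability $2^{-j}$. So the expected total length is $O_d(r^{-1/(d-1)}W)$. For large $r=r(d,\eta)$ and large $m$, some shift has total length at most $\eta W$ and puts $G$ inside one level-$m$ cell.

Each face now meets at most $r$ classes. Give each level-0 cell the bag consisting of the classes on its faces and the original vertex inside it, if any. Give each larger cell the classes on the faces of its $2^d$ children. Every edge lies in a level-0 bag. The cells whose bags contain a given class form a subtree, with root the smallest cell containing that class in its interior. This is a tree decomposition of width at most $2^{d+1}dr$. ∎

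### Proof of Theorem 1.2

By the light spanner theorem (see [19]), there is a graph $G$ on $X$ in which any $u,v$ are at distance at most $(1+\varepsilon)|u-v|$, and whose total length is $W\le C\cdot\mathrm{TSP}(X)$, where $C=C(d,\varepsilon)$.

Put $\eta=\varepsilon/(3C)$. Apply Lemma 4.6, take $X$ as the terminals, and let $c$ be length. Lemma 4.2, applied to $G$ together with the extra segments, gives $\tau(G',c)\ge\mathrm{TSP}(X)-2\eta W$.

Now apply Proposition 4.1 to $G'$ with error $\eta$. Let $\rho_i$ be the $c_i$-distance between points of $X$, divided by $1+\varepsilon$. Deleting $k$ edges from $G'$ leaves at most $k+1$ components, so $\rho_i$ has $k+1$ points. Since $\sum c_i\le c$, we have $\sum_i\rho_i(u,v)\le|u-v|$. Finally,
$$\sum_i\mathrm{TSP}(\rho_i)=\frac{\sum_i\tau(G',c_i)}{1+\varepsilon}\ge\frac{\mathrm{TSP}(X)-3\eta W}{1+\varepsilon}\ge(1-2\varepsilon)\mathrm{TSP}(X).$$
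Replacing $\varepsilon$ by $\varepsilon/2$ completes the proof. ∎

For graphs excluding a fixed minor, only the two inputs change, following Klein's framework [16]. Such a graph has a $(1+\varepsilon)$-spanner subgraph whose weight is a bounded multiple of that of a minimum spanning tree [4]. For any $p$, the edges of the spanner can be partitioned into $p$ classes so that contracting any one class leaves treewidth $O(p)$ [8]. Take $p\ge1/\eta$ and contract the lightest class in place of Lemma 4.6.

## 5. Branch and Bound

We use the trees of [11, 12]. Each node is labelled by disjoint edge sets $(I,O)$, and represents the tours that contain $I$ and avoid $O$. The root represents all tours, and the children of a node cover its tours. Let $P_{I,O}$ be the face of $P(X)$ on which $x=1$ on $I$ and $x=0$ on $O$.

*Using cuts of rank at most $t$* means that the lower bound at a node is at most the minimum cost over $P_{I,O}^{(t)}$. The search ends when every leaf has a lower bound at least the length of a known tour, and hence at least $\mathrm{TSP}(X)$.

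### 5.1. The set $\Gamma$

Let $g=1/25$, let $q$ be a large even integer, and put $m=q^2$. In a plane of $\mathbb R^d$, take unit circles centred at $(2+g)(i,j)$ for $1\le i,j\le q$. Neighbouring circles are at distance $g$. Among any three circles, some two are more than $0.8$ apart.

In each circle inscribe a regular $N$-gon having the four compass points as vertices. Take $N\ge16$ so large that the side length $h$ satisfies $hm\le1$ and $h\le g/2$. Let $\Gamma$ be the set of all the vertices, and $F$ the set of all the polygon edges.

**Lemma 5.1.** $\mathrm{TSP}(\Gamma)\ge\operatorname{cost}(F)+2gm-3$.

*Proof.* Let $T$ be a tour. Since $T$ and $F$ are 2-regular, $T\triangle F$ splits into closed trails alternating between them. A trail $Z$ contributes $\Delta(Z)=\sum_{e\in Z\cap T}(|e|-h)$ to $\operatorname{cost}(T)-\operatorname{cost}(F)$. Every edge outside $F$ has length at least $3h/2$, so $\Delta(Z)$ is at least one fifth of the length of $Z$.

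Suppose $Z$ meets $a_Z$ circles. We claim that $\Delta(Z)\ge2(g-h)(a_Z-1)$. This is clear if $a_Z=1$. If $a_Z=2$, then $Z$ has at least two edges between circles. If $a_Z\ge3$, mark one visit to each circle. The stretch from a mark to the second next mark has length more than $0.8$, and these stretches cover $Z$ twice. So $\Delta(Z)\ge0.08a_Z=2ga_Z$.

The trails connect all $m$ circles, so $\sum_Z(a_Z-1)\ge m-1$. Finally, $2(g-h)(m-1)\ge2gm-3$. ∎

### 5.2. The polytope $Q$

Order the circles cyclically along a Hamilton cycle of the grid. Let $a_i,b_i$ be the closest points of circles $i$ and $i+1$, and let $a_i',b_i'$ be neighbours of theirs on the respective polygons. The $i$-th *switch* is the vector
$$\chi_i=\mathbf 1_{a_ib_i}+\mathbf 1_{a_i'b_i'}-\mathbf 1_{a_ia_i'}-\mathbf 1_{b_ib_i'}.$$
The switches are vertex-disjoint, and each has cost at most $2g$. Define
$$x(z)=\mathbf 1_F+\sum_{i=1}^m(1-z_i)\chi_i,\qquad Q=\Big\{z\in\mathbb R^m_{\ge0}:\ z_i+z_j\le1\ (i\ne j),\ \ \sum_iz_i\ge1\Big\}.$$
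Thus $z_i$ measures the extent to which gap $i$ is skipped. By Lemma 5.1,
$$\operatorname{cost}(x(z))\le\mathrm{TSP}(\Gamma)+3-2g\|z\|_1\qquad(z\in Q).\tag{7}$$

**Lemma 5.2.** *If $z\in Q$, then $x(z)\in P(\Gamma)$.*

*Proof.* Nonnegativity and the degree equations are clear. Suppose some proper set $S$ has cut value less than 2, and take it as large as possible. It separates no edge of value 1. Otherwise we could add the outer end to $S$ without increasing the cut, and the set would remain proper because a single vertex has cut value 2.

So if $S$ splits a circle, it cuts exactly the two polygon edges of that circle that belong to switches. If no circle is split, two switches $i,j$ join circles on opposite sides, and the cut is at least $2(1-z_i)+2(1-z_j)\ge2$. If all circles are split, the cut is at least $2\sum z_i\ge2$. Otherwise two switches join a split circle to an unsplit one, and each contributes $z_i+(1-z_i)=1$. Every case is a contradiction. ∎

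For nonempty $J\subseteq\{1,\dots,m\}$, let $Q_J$ consist of the points of $Q$ supported on $J$. The next lemma is the classical halving argument for clique inequalities [6, 7].

**Lemma 5.3.** *If $|J|\ge2^{t+1}$, then $2^{-t-1}\mathbf 1_J\in Q_J^{(t)}$.*

*Proof.* This is clear for $t=0$. For $t\ge1$, put $z=2^{-t-1}\mathbf 1_J$. By induction $2z\in Q_J^{(t-1)}$. The unit vectors $e_i$, $i\in J$, lie in every closure, and $z$ lies between their average and $2z$. So $z\in Q_J^{(t-1)}$.

Let $a\cdot y\le b$ be valid on $Q_J^{(t-1)}$, with $a$ integral. If $b\ge1$, then $a\cdot z\le b/2\le\lfloor b\rfloor$. Otherwise $a_i\le\lfloor b\rfloor\le0$ for all $i\in J$, and $a\cdot z\le\lfloor b\rfloor\|z\|_1\le\lfloor b\rfloor$. ∎

### 5.3. The map $\Phi$

Let $X=n^{1/d}\mathcal X_n$, so that $\mathrm{TSP}(X)=O(n)$ by [9]. We use Observation 3.1 of [11]: for any finite configuration and any $\eta,R>0$, w.h.p. $X$ contains $\Omega(n)$ subsets, each pointwise within $\eta$ of a copy of the configuration and at distance at least $R$ from the rest of $X$.

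Apply this to $\Gamma$, with $\eta=1/(2|\Gamma|)$ and $R=10q$. We obtain disjoint copies $\Gamma_1,\dots,\Gamma_\nu$, where $\nu=\Omega(n)$. Each has diameter at most $3q$, and satisfies (7) with 5 in place of 3.

**Lemma 5.4.** *There is an affine map $\Phi:Q^\nu\to P(X)$, each of whose coordinates is $0$, $1$, $z^\ell_i$ or $1-z^\ell_i$, such that*
$$\operatorname{cost}\big(\Phi(z^1,\dots,z^\nu)\big)\le\mathrm{TSP}(X)+\sum_{\ell=1}^\nu\big(Cq-2g\|z^\ell\|_1\big),\tag{8}$$
*where $C>0$ depends only on $d$.*

*Proof.* Orient an optimal tour and choose $o_\ell\in\Gamma_\ell$. Suppose two edges $u\to v$ and $u'\to v'$ leave $\Gamma_\ell$, and the unit vectors from $o_\ell$ toward $v$ and $v'$ differ by at most $1/2$. Replacing these edges by $uu'$ and $vv'$ gives a tour shorter by at least $\frac32R-9q>0$. So the optimal tour leaves each copy only $O_d(1)$ times. Its edges inside $\Gamma_\ell$ therefore have length at least $\mathrm{TSP}(\Gamma_\ell)-O_d(q)$.

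Collapse each copy to $o_\ell$ and shortcut. We obtain a tour $T_0$ on the remaining points, of length at most $\mathrm{TSP}(X)-\sum_\ell\mathrm{TSP}(\Gamma_\ell)+O_d(q\nu)$.

In each copy choose a polygon edge $f_\ell$ belonging to no switch. Reattach the two edges of $T_0$ at $o_\ell$ to the two ends of $f_\ell$. Let $\Phi$ be 1 on the resulting edges of $T_0$, equal to $x(z^\ell)-\mathbf 1_{f_\ell}$ inside $\Gamma_\ell$, and zero elsewhere. The degree equations hold, and (7) gives (8).

A set that splits no copy cuts at least two edges of $T_0$. If it splits $\Gamma_\ell$, then by Lemma 5.2 that copy contributes at least 2, unless the ends of $f_\ell$ are separated, when it contributes at least 1. In the latter case, follow $T_0$ from one end of $f_\ell$ to the other. The side changes either on an edge of $T_0$ or between the ends of another $f_{\ell'}$, and this contributes at least 1 more. ∎

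### Proof of Theorems 1.3 and 1.4

Since $m=q^2$, we can fix $q$ so large that $m/2\ge2^{t+1}$ and $g\,2^{-t-1}m\ge4Cq$. Consider the $m^\nu$ tours $\Phi(e_{i_1},\dots,e_{i_\nu})$.

Let $(I,O)$ be a node representing at least one of them. Its constraints fix some coordinates $z^\ell_i$ to 0 or 1. So the tours of our family that it represents form a product $J_1\times\dots\times J_\nu$, and $\Phi(\prod_\ell Q_{J_\ell})\subseteq P_{I,O}$.

Call $\ell$ *free* if $|J_\ell|\ge m/2$. For free $\ell$ take $z^\ell=2^{-t-1}\mathbf 1_{J_\ell}$, and otherwise take a unit vector in $Q_{J_\ell}$. By Lemma 5.3 and Fact 2.2,
$$\Phi(z^1,\dots,z^\nu)\in P_{I,O}^{(t)}.$$
A free index contributes at most $-3Cq$ to the sum in (8), and any other index at most $Cq$. So if at least half of the indices are free, the lower bound at this node is at most
$$\mathrm{TSP}(X)-Cq\nu\le(1-\varepsilon_t)\mathrm{TSP}(X)$$
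for a constant $\varepsilon_t>0$. At the root every index is free, which proves Theorem 1.3.

At a leaf, more than half of the indices must fail to be free. A leaf therefore represents at most a fraction $2^{-\nu/2}$ of our family. The leaves cover all tours, so there are at least $2^{\nu/2}=e^{\Omega(n)}$ of them. ∎

## 6. Further work

Our bounds on $k$ and $t$ in Theorem 1.1 are far too large to explain the small gaps seen in practice. Do local cuts with $\mathrm{poly}(1/\varepsilon)$ parts suffice in the plane?

Theorem 1.4 says nothing about cuts of unbounded rank. We have not settled whether some polynomial-time algorithm solves $\mathcal X_n$ exactly w.h.p., nor the question in [12] about $k$-opt and Lin–Kernighan.
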